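# CM lifts of Shimura F-crystals over finite fields, without p-adic Hodge theory

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short proof of the ramified part of Vasiu's theorem on lifts of isogeny classes of abelian varieties with reductive crystalline structure whose $p$-divisible groups have complex multiplication. The proof works for all primes and all Dynkin types. It replaces integral $p$-adic Hodge theory by one congruence between Lubin–Tate polynomials. The unramified part of the theorem is false as stated. We give a counterexample, and we prove that part under the hypothesis which its original proof uses tacitly.

## 1. Introduction

Fix a prime $p$ and a field $k$ with $p^r$ elements. Write $W(k)$ for its Witt ring, $B(k)$ for $W(k)[1/p]$, and $\sigma$ for the Frobenius automorphism. By Honda–Tate theory [Ta2], an abelian variety over $k$ acquires a CM lift after a finite extension and an isogeny. Zink [Zi] proved a version which keeps track of a polarization and of endomorphisms. Vasiu [Va1] considered the version which keeps track of a reductive group acting on crystalline cohomology. This last version is our subject.

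**1.1. Isogeny classes.** Let $A$ be an abelian variety over $k$, let $D$ be its $p$-divisible group, and let $(M,\phi)$ be the contravariant Dieudonné module of $D$. The Frobenius endomorphism of $A$ acts on $M$ as $\gamma:=\phi^r$. Let $\mathcal G\subset \mathrm{GL}_M$ be a reductive closed subgroup scheme, with generic fibre $G$.

We assume that $(M,\phi,\mathcal G)$ is a *Shimura $F$-crystal*. This means that $\phi$ normalizes $G$ and that $\mathcal G$ has a cocharacter $\mu$, with weight spaces $F^0$ and $F^1$ of weights $0$ and $1$, such that
$$\phi(\mu(p)^{-1}M)=M.\tag{1}$$
Our cocharacters are inverse to those of [Va1]. We also keep the following hypotheses of [Va1, 1.2.4 (b) and 1.2.5].

**(H1)** The group $G$ is the stabilizer of a family of tensors fixed by $\phi$. In particular, $\gamma\in G(B(k))$.

**(H2)** The group $\mathcal G^{\rm ad}_{W(\bar k)}$ is generated by images of cocharacters of $\mathcal G_{W(\bar k)}$ which have weights $0$ and $1$ on $M\otimes W(\bar k)$.

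**(H3)** There is a polarization of $A$ whose crystalline realization is preserved by $\mathcal G$ up to scalars.

**1.1.1. Two operations.** The operation $\mathfrak O_1$ replaces $k$ by a finite extension. Suppose $h\in G(B(k))$ is such that (1) holds for $(hM,h\mu h^{-1})$. The operation $\mathfrak O_2$ replaces $(M,\mathcal G,\mu)$ by $(hM,h\mathcal Gh^{-1},h\mu h^{-1})$, and $A$ by the $p$-power isogenous abelian variety with Dieudonné module $hM$. These are the operations of [Va1, 1.1.1].

**1.2. The lifting problem.** Let $V$ be a finite, totally ramified discrete valuation ring over $W(k)$, with fraction field $K$. A *lift of $A$ with respect to $\mathcal G$* is a triple $(V,A_V,\mathcal G'_V)$. Here $A_V$ is an abelian scheme lifting $A$, and $\mathcal G'_V$ is a reductive closed subgroup scheme of $\mathrm{GL}_{H^1_{\rm dR}(A_V/V)}$ which satisfies the conditions [Va1, 1.2 (b)–(d)]:

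**(L1)** its special fibre is $\mathcal G_k$;

**(L2)** its generic fibre is $G_K$, under the canonical identification $H^1_{\rm dR}(A_V/V)[1/p]=M\otimes K$;

**(L3)** it has a cocharacter of weight $1$ on the Hodge filtration and of weight $0$ on the quotient.

Let $D_V$ be the $p$-divisible group of $A_V$. It has *complex multiplication* if Galois acts on its Tate module through commuting semisimple elements.

A *torus of endomorphisms* is a maximal torus $T\subset G$ whose Lie algebra is spanned by $\mathfrak t:=\mathrm{Lie}(T)^{\phi}$. We call $T$ *unramified* if it splits over an unramified extension of $B(k)$. We say that $\mathfrak t$ *lifts* if its elements are realizations of elements of $\mathrm{End}(D_V)\otimes\mathbb Q$. The latter are the $\mathbb Q_p$-endomorphisms of $A_V$ in the terminology of [Va1, 8.4 (b.ii)].

**1.2.1. Vasiu's statement.** Assume also that $(M,\phi,\mathcal G)$ is of $B_n$ and $D_n^{\mathbb R}$ type; this holds, for instance, if all simple factors of $\mathcal G^{\rm ad}_{W(\bar k)}$ have type $B_n$. Then [Va1, Thm. 1.2.5] asserts the following, up to $\mathfrak O_1$ and $\mathfrak O_2$.

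**(a)** There is a lift $(W(k),A_{W(k)},\mathcal G)$ whose $p$-divisible group has complex multiplication and to which the Frobenius endomorphism lifts.

**(b)** If $p>2$ and $T$ is any torus of endomorphisms, there is a lift $(V,A_V,\mathcal G'_V)$ such that $D_V$ has complex multiplication and $\mathfrak t$ lifts.

We prove the following, with no condition on $p$ or on the type.

**1.2.2. Theorem.** *Assume (H1) to (H3), and let $T$ be a torus of endomorphisms.*

**(a)** *If $T$ is unramified, then the lift in (b) can be chosen with $(V,\mathcal G'_V)=(W(k),\mathcal G)$.*

**(b)** *Up to $\mathfrak O_1$ and $\mathfrak O_2$, there is a lift $(V,A_V,\mathcal G'_V)$ such that $D_V$ has complex multiplication, $\mathfrak t$ lifts, and the Frobenius endomorphism of $A$ lifts to $A_V$.*

Part (b) contains 1.2.1 (b). Tori of endomorphisms always exist (see 2.2), so part (b) also gives 1.2.1 (a) with $V$ in place of $W(k)$. We do not prove 1.2.1 (a) as stated, because it is false.

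**1.2.3. Proposition.** *For every odd $p$, statement 1.2.1 (a) fails for a principally polarized abelian surface with $\mathcal G=\mathrm{GSp}_4$, which has type $B_2$.*

The argument for 1.2.1 (a) in [Va1, 7.4] starts by choosing an unramified torus of endomorphisms, and there need not be one. Theorem 1.2.2 (a) gives the conclusion whenever there is one. By 2.2, this happens up to $\mathfrak O_1$ exactly when some power of $\gamma$ has all its eigenvalues in $B(\bar k)$.

**1.3. Earlier work.** In [Va1], a cocharacter of $T$ is constructed type by type, and its filtration is shown to be weakly admissible. The lift is then obtained from the Colmez–Fontaine theorem, Breuil's classification, a computation in Galois cohomology, and [Ki2, Cor. 1.4.3].

Kisin [Ki3] constructed CM lifts for Shimura varieties of Hodge type with hyperspecial level, without restriction on the type. Extensions appear in [Zh], [KMS], [KZ] and [SW]. The shortest earlier route to 1.2.1 (b) that we know combines [KMS, §1.1] with [Ki3, §1.1]. It has four steps:

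1. pass from a filtration to a crystalline Galois representation;
2. identify the torsor which compares the two fibre functors, and choose a Galois lattice;
3. apply Kisin's tensor functor, and extend a torsor across the closed point of $\operatorname{Spec}W(k)[[u]]$;
4. use the classification of $p$-divisible groups by Breuil–Kisin modules and its compatibility with Dieudonné theory.

**1.4. On tools.** Our construction uses no Galois representations, no period rings, and no classification of $p$-divisible groups over $V$. Besides the structure theory of split reductive groups, it uses classical deformation theory (3.1) and Kottwitz's description of basic elements (2.4).

We write down a Frobenius operator $\beta$ with values in $T$. The congruence (4) shows that $\beta$ is Frobenius-conjugate to an element which is integral at the prime $(p)$ of $W(k)[[u]]$. An elementary factorization then makes it integral everywhere, and Grothendieck–Messing theory turns it into a lift.

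Several ingredients are borrowed.

- The passage to a Levi subgroup in which $T$ is elliptic follows [LR, Lem. 5.11] and [KMS, §1.1]. For lattices, compare [Va2].
- The reflex norm of a uniformizer is used as in [Ko1, §2] and [RZ, 1.21].
- The element $\beta$ is the push-out of the Breuil–Kisin module of a Lubin–Tate group, as computed in [AGHM, §2.2]. Iterated Lubin–Tate polynomials also appear in Jing's computations with such modules [Ji].
- Lemma 2.6 is a case of the extension theorem of [CS], which is used in [Ki2]. Our direct proof is close in spirit to [An].
- Lemmas 3.2 to 3.4 are known in substance; see [Fa, §7] and [Ki1, App. A] for 3.3, while 3.4 is Dwork's trick. We include the short proofs.
- Section 5 manipulates coroots in a way reminiscent of [CKV].
- The surfaces of Proposition 1.2.3 belong to the ramified almost ordinary class of Oswal and Shankar [OS], whose canonical lifts are defined over a ramified quadratic extension.

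What we believe to be new is the direct construction of Section 6, the proof in Section 5, and the observation that 1.2.1 (a) fails.

**1.4.1. On contents.** Section 2 contains the group theory and Section 3 the deformation theory. Section 4 states two results on Dieudonné modules, which are proved in Sections 5 and 6. Section 7 deduces Theorem 1.2.2 and proves Proposition 1.2.3.

## 2. Preliminaries

**2.1. Notation and conventions.** Put $L:=B(\bar k)$ and $\mathfrak S:=W(k)[[u]]$, with $\sigma(u)=u^p$. Let $\mathcal O$ be the localization of $\mathfrak S$ at $(p)$, and let $\mathcal K:=\mathcal O[1/p]$. The residue field of $\mathcal O$ is $k((u))$, and $\mathcal O\cap\mathfrak S[1/p]=\mathfrak S$.

If $\tau$ is a $\sigma$-linear automorphism of $M[1/p]$, we also write $\tau$ for $\tau\otimes\sigma$. For a linear map $x$ we define $\tau(x)$ by $\tau x=\tau(x)\tau$. Generic fibres of group schemes are denoted by roman letters.

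After $\mathfrak O_1$, we may assume that $\mu$ factors through a split maximal torus $\mathcal S$ of $\mathcal G$. We call $(M,\mathcal G,\mathcal S,\mu)$ a *model*. To *move* it by $h\in G(B(k))$ is to replace $M$ by $hM$ and to conjugate $\mathcal G,\mathcal S,\mu$ by $h$; the objects $\phi$, $G$, $T$ stay fixed. A model is *admissible* if it satisfies (1). Any sequence of moves which ends in an admissible model is an instance of $\mathfrak O_2$.

**2.2. Tori of endomorphisms.** The element $\gamma$ is semisimple. So its connected centralizer $I$ in $G$ is reductive and has the same rank as $G$. As $\phi^r$ acts trivially on $I$, conjugation by $\phi$ descends $I$ to $\mathbb Q_p$. Each maximal torus of the descended group gives a torus of endomorphisms.

If a power of $\gamma$ has its eigenvalues in $L$, then after $\mathfrak O_1$ the group $I$ splits over $L$. The descended group then has an unramified maximal torus [BT, Cor. 5.1.12]. The converse is clear, since $\gamma$ centralizes every torus of endomorphisms and therefore lies in it.

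From now on $T$ is fixed. Conjugation by $\phi$ descends it to a torus $T_0$ over $\mathbb Q_p$. Let $T_s$ be the maximal split subtorus of $T_0$, and let $H$ be its centralizer in $G$.

Let $\mathfrak b\subset\mathrm{End}(M[1/p])$ be the $\mathbb Q_p$-algebra of elements which commute with $\phi$ and $T$. It contains $\mathfrak t$ and $\gamma$. By Galois descent, $\mathfrak b\otimes B(k)$ is the full commutant of $T$. Hence $\mathfrak b$ is semisimple and contains an étale subalgebra of degree $2\dim A$.

We call a model *adapted* if $S\subset H$. In this case $T_s\subset S$, and the centralizer $\mathcal H$ of $T_s$ in $\mathcal G$ is split reductive. Moves by elements of $H(B(k))$ preserve this property.

**2.3. Lemma.** *There is an admissible adapted model.*

*Proof:* Choose a cocharacter $\lambda$ of $T_s$ with centralizer $H$, and let $P=U\rtimes H$ be its parabolic subgroup. It defines a $\phi$-stable grading of $M[1/p]$, and $P$ stabilizes the associated filtration.

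By the Iwasawa decomposition and the Bruhat decomposition modulo $p$, there is $g\in\mathcal G(W(k))$ which stabilizes $F^1/pF^1$ and satisfies $gSg^{-1}\subset P$. Moving by $g$ changes neither $M$ nor $M':=\mu(p)^{-1}M$. So we may assume that $S\subset P$.

Choose $n\in U(B(k))$ with $nSn^{-1}\subset H$. The lattices $nM$ and $nM'$ are stable under $n\mathcal Sn^{-1}$, so they are graded by $\lambda$. Since $n$ acts trivially on the associated graded space, $\mathrm{gr}(nM)=\mathrm{gr}(M)$ and $\mathrm{gr}(nM')=\mathrm{gr}(M')$. By (1), the graded lattices $\phi(nM')$ and $nM$ have the same associated graded, so they are equal. Now move by $n$. ∎

In such a model, $\phi\mu(p)^{-1}$ is a $\sigma$-linear automorphism of $M$ which normalizes $\mathcal H$.

**2.4. Kottwitz's theorem.** Let $\mathcal C$ be a reductive group scheme over $\mathbb Z_p$, and let $\pi_1(C)$ be its cocharacter lattice modulo coroots. There is a Frobenius-equivariant homomorphism $w_C:C(L)\to\pi_1(C)$ which is trivial on $\mathcal C(W(\bar k))$. Suppose $\xi$ is a cocharacter of a torus of $C_L$, defined over a finite extension $L'/L$ with uniformizer $\pi'$. Then $w_C(\mathrm{Nm}_{L'/L}\,\xi(\pi'))$ is the class $[\xi]$ [Ko2, §7].

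If $b\in C(L)$ has central slope homomorphism and $w_C(b)\in(1-\sigma)\pi_1(C)$, then $b=c\,\sigma(c)^{-1}$ for some $c\in C(L)$ [Ko1, Prop. 5.6].

**2.5. Lemma.** *Let the model be adapted, and let $\mathcal C\subset\mathcal H$ be a reductive closed subgroup scheme with $T\subset C$. Suppose $\phi=\tau b$, where $b\in C(B(k))$ and $\tau$ is a $\sigma$-linear automorphism of $M$ normalizing $\mathcal C$. Let $t\in T(B(k))$.*

**(a)** *The slope homomorphism of $\phi t^{-1}$ factors through $T_s$.*

**(b)** *If $w_C(bt^{-1})\in(1-\tau)\pi_1(C)$, then after $\mathfrak O_1$ there is $c\in C(B(k))$ with $\phi t^{-1}(cM)=cM$.*

*Proof:* The $\tau$-invariants in $M\otimes W(\bar k)$ give $\mathcal C$ a $\mathbb Z_p$-structure with Frobenius $\tau$. The slope homomorphism $\nu$ of $\phi t^{-1}$ takes values in $C_L$. It commutes with $T_0(\mathbb Q_p)$, which is Zariski dense in $T$, so it factors through $T_L$. It is fixed by $\phi t^{-1}$, which acts on $T$ as $\phi$ does. Thus $\nu$ is defined over $\mathbb Q_p$, and (a) follows.

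In particular $\nu$ is central in $C$. In case (b), 2.4 gives $c\in C(L)$ with $\phi t^{-1}=c\tau c^{-1}$. Points of $C$ over finite unramified extensions of $B(k)$ are dense in $C(L)$. We replace $c$ by such a point in the open set $c\,\mathcal C(W(\bar k))$. ∎

**2.6. Lemma.** *For an adapted model, $H(\mathcal K)=H(\mathfrak S[1/p])\,\mathcal H(\mathcal O)$.*

*Proof:* Call $\lambda\in X_*(S)$ *minuscule* if $|\langle\alpha,\lambda\rangle|\le1$ for all roots $\alpha$ of $G$. Such cocharacters generate $X_*(S)$. Indeed, by (H2), for each root $\alpha$ there is a minuscule $\lambda$ with $\langle\alpha,\lambda\rangle=1$, and then $\alpha^\vee=\lambda-s_\alpha\lambda$. Moreover, a shortest element of any coset of the coroot lattice is minuscule.

Let $Y$ be the right-hand side. Let $\lambda$ be minuscule, and let $\mathcal P\subset\mathcal H$ be the parabolic subgroup with roots $\langle\alpha,\lambda\rangle\le0$. Since $\mathcal H/\mathcal P$ is proper,
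$$\mathcal H(k((u)))=\mathcal H(k[[u]])\,\mathcal P(k((u))).$$
By smoothness, each $g\in\mathcal H(\mathcal O)$ can therefore be written as $g_1g_2$, with $g_1\in\mathcal H(\mathfrak S)$ and with $g_2$ in $\mathcal P$ modulo $p$. Writing $g_2$ in the big cell shows that $\lambda(p)^{-1}g_2\lambda(p)\in\mathcal H(\mathcal O)$. Hence $g\lambda(p)\in Y$, and so $Y\lambda(p)\subset Y$.

Thus $Y$ is stable under right multiplication by $\mathcal H(\mathcal O)$ and by $\lambda(p)$ for all $\lambda\in X_*(S)$. These elements generate a group which contains $S(\mathcal K)$ and all root subgroups. That group is $H(\mathcal K)$. ∎

## 3. Unramified and ramified lifts

In this section $D$ is any $p$-divisible group over $k$, and $\mu$ is a cocharacter of $\mathrm{GL}_M$ with weights $0,1$ which satisfies (1). Let $\varpi$ be a uniformizer of $V$.

**3.1. Review.** We write $\mathbb D$ for the contravariant Dieudonné crystal [BBM].

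**(D1)** (Grothendieck–Messing [Me, Ch. V].) Let $R\to R_0$ be a surjection of rings in which $p$ is nilpotent, whose kernel has nilpotent divided powers. Lifts to $R$ of a $p$-divisible group $X$ over $R_0$ correspond to direct summands of $\mathbb D(X)(R)$ which lift the Hodge filtration. A homomorphism lifts if and only if it respects these summands. In the limit this applies to $V\to V/p\varpi V$, and to $V\to V/pV$ if $p>2$.

**(D2)** (Rigidity [Ka, §1].) There is an integer $N$, depending only on $V$, such that $p^Nf$ lifts to $V/p\varpi V$ for every homomorphism $f$ between the special fibres of two $p$-divisible groups over $V$.

For a lift $D_V$, the canonical identification $H^1_{\rm dR}(D_V/V)[1/p]=M\otimes K$ of [BO] is induced by the unique quasi-isogeny between $D_V\otimes V/pV$ and $D\otimes_kV/pV$ which lifts the identity. By (D1), if $f$ respects the Hodge filtrations under these identifications, then $p^Nf$ lifts to $V$.

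**(D3)** (Serre–Tate [Ka, §1].) Deforming an abelian variety, or a homomorphism of abelian varieties, is equivalent to deforming the corresponding $p$-divisible object.

**3.2. Lemma.** *Let $X$ be a $p$-divisible group over $V/pV$, and let $F\subset\mathbb D(X)(V)$ be a direct summand lifting its Hodge filtration. After $\mathfrak O_1$, $X$ has a lift to $V$ with Hodge filtration $F$.*

*Proof:* For $p>2$ this is (D1). Let $p=2$. By (D1), it suffices to obtain $F$ modulo $2\varpi$.

The universal deformation of $X_k$ lives over a ring $W(k)[[t_1,\dots,t_s]]$, and its Kodaira–Spencer map is an isomorphism [Il, §4]. The group $X$ is the reduction of its fibre at some $a\in(\varpi V)^s$. The fibres at $a+2x$, for $x\in V^s$, also lift $X$. Their de Rham cohomology is identified with that at $a$ by the Taylor series
$$\sum_I \frac{(2x)^I}{I!}\,\nabla(\partial)^I .$$

The valuation of $2^n/n!$ is the sum of the binary digits of $n$. Modulo $2\varpi$ the series is therefore $1+2\sum_{j,i}x_j^{2^i}\nabla(\partial_j)^{2^i}$. This sum is finite because $\nabla$ is quasi-nilpotent.

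So the Hodge filtration changes by $\sum_{j,i}\bar x_j^{2^i}c_{j,i}$, where the $c_{j,i}$ lie in the tangent space of the Grassmannian over $k$. By Kodaira–Spencer, the $c_{j,0}$ form a basis of that space. This map is an étale homomorphism between vector groups of the same dimension, so it is surjective on $\bar k$-points. ∎

**3.3. Lemma.** *Let $x\in\mathrm{GL}_M(\mathfrak S)$ with $x(0)=1$. Then $D$ has a deformation $X$ over $k[[u]]$ with $\mathbb D(X)(\mathfrak S)=M\otimes\mathfrak S$, with Frobenius $x\phi$, and with Hodge filtration $F^1\otimes k[[u]]$. The identification is the identity modulo $u$.*

*Proof:* Put $\mathfrak S_n:=\mathfrak S/(u^n)$. Suppose that $X_n$ over $k[u]/(u^n)$, and the identification over $\mathfrak S_n$, have been constructed. The ideal $(u^n)\subset\mathfrak S_{n+1}$ has trivial divided powers and is killed by $\sigma$. So the module $\mathbb D(X_n)(\mathfrak S_{n+1})$ and its Frobenius $\Phi'$ are defined, and they are shared by all lifts of $X_n$ to $k[u]/(u^{n+1})$.

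Choose one such lift. Extend the identification to $\mathfrak S_{n+1}$ so that its Hodge filtration is spanned by $F^1$. Then $\Phi'(F^1)$ is divisible by $p$. Hence $\Phi'=x'\phi$, with $x'$ integral and $x'\equiv x$ modulo $u^n$.

The element $z:=xx'^{-1}$ is $1$ modulo $u^n$, so $z\Phi'z^{-1}=z\Phi'=x\phi$. Change the identification by $z$. By (D1), there is a lift $X_{n+1}$ whose Hodge filtration is spanned by $F^1$ in the new identification. Take the limit over $n$. ∎

**3.4. Lemma.** *Let $\Phi_1,\Phi_2$ be $\sigma$-linear endomorphisms of $M\otimes\mathfrak S$, with matrices $a_1,a_2$. Suppose that $a_1\equiv a_2$ modulo $u^s$ for some $s\ge1$, and that $pa_2^{-1}$ has entries in $\mathfrak S$. Then there is a unique matrix $\psi=\psi(\Phi_1,\Phi_2)$ over $B(k)[[u]]$ with $\psi(0)=1$ and $\Phi_1\psi=\psi\Phi_2$. It has the form*
$$\psi=1+\sum_{i\ge0}p^{-i-1}u^{sp^i}z_i,\qquad z_i\in\mathrm{End}(M)\otimes\mathfrak S .$$
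*In particular it converges on the open unit disc.*

*Proof:* We seek a fixed point of $\psi\mapsto a_1\sigma(\psi)a_2^{-1}$. This additive map multiplies the $u$-adic order by at least $p$ and introduces at most one more factor $p^{-1}$. It changes $1$ by $(a_1-a_2)a_2^{-1}$. Iterate it, starting from $1$. ∎

**3.5. Definition.** Let $\mathcal E\in W(k)[u]$ be an Eisenstein polynomial of degree $e$. Put $V:=\mathfrak S/(\mathcal E)$, and let $\varpi$ be the image of $u$. An *$\mathcal E$-Frobenius* is a $\sigma$-linear endomorphism $\Phi$ of $M\otimes\mathfrak S$ such that
$$\Phi\equiv\phi\pmod u\qquad\text{and}\qquad\Phi=\tau_1\,\mu(\mathcal E),$$
where $\tau_1$ is $\sigma$-linear and its matrix is invertible over $\mathfrak S$. Its *period* is $\theta:=\psi(\Phi,\phi)$.

**3.6. Proposition.** *Let $\Phi$ be an $\mathcal E$-Frobenius. After $\mathfrak O_1$, there are a lift $D_V$ of $D$ and an isomorphism $\iota:H^1_{\rm dR}(D_V/V)\to M\otimes V$ such that:*

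**(i)** *$\iota$ is the identity modulo $\varpi$;*

**(ii)** *$\iota$ takes the Hodge filtration to $F^1\otimes V$;*

**(iii)** *under the canonical identification, $\iota[1/p]$ is the automorphism $\theta(\varpi)$ of $M\otimes K$.*

*Proof:* Put $\Phi_0:=\tau_1\mu(\mathcal E-u^e)$. As $\mathcal E-u^e$ is $p$ times a unit of $\mathfrak S$, we have $\Phi_0=x\phi$ with $x$ as in Lemma 3.3. Let $X$ be the resulting deformation, restricted to $k[u]/(u^e)=V/pV$. Thus $\mathbb D(X)(V)=M\otimes V$.

Let $R\subset B(k)[[u]]$ be the $p$-adically completed divided power envelope of $\mathfrak S\to V/pV$. Evaluate on $R$ the quasi-isogeny of (D2). The result intertwines $\phi$ with $\Phi_0$ and is $1$ at $u=0$, so it equals $\theta_0:=\psi(\Phi_0,\phi)$. Specializing along $R\to V$, we see that the canonical map $M\otimes K\to\mathbb D(X)(V)[1/p]$ is $\theta_0(\varpi)$.

Let $\psi:=\psi(\Phi,\Phi_0)$. By uniqueness, $\theta=\psi\theta_0$. We have $\Phi\equiv\Phi_0$ modulo $u^{pe}$, and $p^{i+1}-i-1\ge1$ for all $i\ge0$. So Lemma 3.4 gives $\psi(\varpi)\equiv1$ modulo $p$.

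By Lemma 3.2, $X$ has a lift with Hodge filtration $\psi(\varpi)^{-1}(F^1\otimes V)$. Take $\iota:=\psi(\varpi)$. ∎

## 4. The basic results

We return to the setting of Section 2.

**4.1. Basic Theorem.** *If $T$ is unramified, then after $\mathfrak O_1$ there is an admissible adapted model for which $\mu$ factors through $T$.*

**4.2. Basic Theorem.** *For arbitrary $T$, after $\mathfrak O_1$ there are an admissible adapted model, an Eisenstein polynomial $\mathcal E$, and an $\mathcal E$-Frobenius $\Phi$ commuting with $T_s$, with the following properties. The element $\theta(\varpi)$ lies in $H(K)$. The subspace $\theta(\varpi)^{-1}(F^1\otimes K)$ is the weight $1$ space of a cocharacter $\mu_T$ of $T_K$ which is geometrically conjugate to $\mu$.*

## 5. Proof of Basic Theorem 4.1

Start with the model of Lemma 2.3. After $\mathfrak O_1$ the torus $T$ is split, so a move by some $h\in H(B(k))$ achieves $S=T$. The new model need not be admissible.

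Conjugating $\phi\mu(p)^{-1}$ by $h$ gives a $\sigma$-linear automorphism $\tau$ of the new lattice which normalizes $\mathcal H$. We have $\phi=\tau b$ with $b\in H(B(k))$, and $w_H(b)\equiv[\mu]$ modulo $(1-\tau)\pi_1(H)$.

Multiplying $\tau$ by an element of $\mathcal H(W(k))$, we may assume that it normalizes $\mathcal S$. Then $b$ normalizes $T$. After a second such multiplication, $b=\xi(p)$ with $\xi\in X_*(T)$. Now $\tau$ acts on $X_*(T)$ as the Frobenius of $T_0$.

By the congruence for $w_H(b)$, we can write
$$\xi\equiv\mu'+\alpha_1^\vee+\dots+\alpha_m^\vee\pmod{(1-\tau)X_*(T)},\tag{2}$$
where $\mu'$ is conjugate to $\mu$ under the Weyl group of $H$ and the $\alpha_j$ are roots of $H$. Choose such an expression with $m$ minimal.

We claim that $\langle\tau^i\alpha_j,\mu'\rangle=0$ for all $i$ and $j$. The sum of the $\tau$-orbit of $\alpha_j$ is a rational character of $T_0$ which is trivial on $T_s$, so it is zero. If the claim fails for $j$, some $\alpha=\tau^i\alpha_j$ therefore pairs negatively with $\mu'$. As $\mu'$ is minuscule, $\langle\alpha,\mu'\rangle=-1$. Then
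$$s_\alpha\mu'=\mu'+\alpha^\vee\equiv\mu'+\alpha_j^\vee ,$$
which shortens (2). This proves the claim.

Let $\mathcal C$ be the centralizer in $\mathcal H$ of all the $\tau^i\mu'$. It is reductive and normalized by $\tau$. By the claim, the $\alpha_j$ are roots of $C$. So (2) allows us to apply Lemma 2.5 (b) with $t=\mu'(p)$. We get $c\in C(B(k))$ with $\phi\,\mu'(p)^{-1}(cM)=cM$.

Move first by a Weyl representative in $\mathcal H(W(k))$ which takes $\mu$ to $\mu'$, and then by $c$. Since $c$ commutes with $\mu'$, the resulting model has lattice $cM$ and cocharacter $\mu'$. It is admissible and adapted. ∎

## 6. Proof of Basic Theorem 4.2

**6.1. The reflex norm.** Start with the model of Lemma 2.3. Let $\mu_T$ be any geometric cocharacter of $T$ which is $H$-conjugate to $\mu$. As a cocharacter of $T_0$, it is defined over a finite extension $E\subset\overline{B(k)}$ of $\mathbb Q_p$. Let $O_E$ be its ring of integers, $\pi$ a uniformizer, and $E_0$ its maximal unramified subfield. Put $f:=[E_0:\mathbb Q_p]$ and $Q:=p^f$. After $\mathfrak O_1$ we have $E_0\subset B(k)$.

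Define a homomorphism $\mathrm N:\mathrm{Res}_{E/E_0}\mathbb G_m\to T_{0,E_0}$ by
$$\mathrm N(z):=\prod_{j}j(\mu_T)\bigl(j(z)\bigr),$$
where $j$ runs over the $E_0$-embeddings of $E$ into $\overline{B(k)}$. Since $\mu_T$ has weights $0$ and $1$, the matrix entries of $\mathrm N(z)$ are polynomials in the coordinates of $z$. Also $\det\mathrm N(z)=\mathrm{Nm}_{E/E_0}(z)^m$, where $m$ is the rank of $F^1$.

Put $t:=\mathrm N(\pi)$. By 2.4, $w_H(t)=[\mu]=w_H(\mu(p))$. By Lemma 2.5 (b), after $\mathfrak O_1$ and a move by an element of $H(B(k))$, we may assume that
$$\tau:=\phi t^{-1}\ \text{ is an automorphism of }M .$$
It normalizes $\mathcal H$, and it acts on $T$ as the Frobenius of $T_0$.

Since $\mathrm N$ is polynomial and $\mathrm N(1)=1$, we can fix $n\ge1$ such that
$$\mathrm N\bigl(1+\pi^{n+1}(O_E\otimes_{O_{E_0}}\mathcal O)\bigr)\subset\mathcal H(\mathcal O).\tag{3}$$

**6.2. The Lubin–Tate congruence.** Let $\ell(x):=x^Q+\pi x$, and let $\ell^{n}$ be its $n$-th iterate. Define two elements of $O_E[u]$ by
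$$d:=\ell^{n}(u),\qquad P:=d^{\,Q-1}+\pi .$$
If $x\equiv y$ modulo $\pi^i$ with $i\ge1$, then $\ell(x)\equiv\ell(y)$ modulo $\pi^{i+1}$. Starting from $u^Q\equiv\ell(u)$ modulo $\pi$, we get
$$d(u^Q)\equiv\ell^{n+1}(u)=P\,d\pmod{\pi^{n+1}}.\tag{4}$$

The polynomial $P$ is Eisenstein, with $P(0)=\pi$. Hence $\mathcal E:=\mathrm{Nm}_{E/E_0}(P)$ is Eisenstein over $W(k)$. We take $\varpi$ to be a root of $P$. Then $K=B(k)(\varpi)$ contains $E$, by comparison of degrees. Let $F_K\subset M\otimes K$ be the weight $1$ space of $\mu_T$.

Put $\beta:=\mathrm N(P)\in T(\mathcal K)$. It is a matrix over $B(k)[u]$, and
$$\beta(0)=t,\qquad\det\beta=\mathcal E^m,\qquad\ker\beta(\varpi)=F_K.\tag{5}$$
The last equality holds because $\mathcal E$ is separable, so $\varpi$ is a root of no other conjugate of $P$.

Put $\delta:=\prod_{i=0}^{f-1}\tau^i(\mathrm N(d))^{-1}\in T(\mathcal K)$. Since $\mathrm N$ is defined over $E_0$, we have $\tau^f(\mathrm N(d))=\mathrm N(d(u^Q))$. The polynomials $d$ and $d(u^Q)$ are powers of $u$ modulo $\pi$, so they are units of $O_E\otimes_{O_{E_0}}\mathcal O$. From (3) and (4) we get
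$$\delta^{-1}\beta\,\tau(\delta)=\mathrm N\!\left(\frac{P\,d}{d(u^Q)}\right)\in\mathcal H(\mathcal O).\tag{6}$$

**6.3. An integral form of $\beta$.** By Lemma 2.6, we have $\delta\in g\,\mathcal H(\mathcal O)$ for some $g\in H(\mathfrak S[1/p])$. Put $\beta':=g^{-1}\beta\,\tau(g)$.

The matrix $\beta'$ has entries in $\mathfrak S[1/p]$, and it lies in $\mathcal H(\mathcal O)$ by (6). So it has entries in $\mathfrak S$. Its determinant is $\mathcal E^m$ times an element which is a unit both in $\mathfrak S[1/p]$ and in $\mathcal O$, hence in $\mathfrak S$.

By (5), the kernel of $\beta'(\varpi)$ is $\tau(g)(\varpi)^{-1}F_K$. This is a $K$-point of the flag variety of $\mathcal H$-conjugates of $F^1$. By properness it extends to a $V$-point. Since $\mathcal H$ is split, that point lifts to $\mathcal H(V)$, and by smoothness to some $a\in\mathcal H(\mathfrak S)$. Thus $\beta'a$ kills $F^1$ modulo $\mathcal E$.

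It follows that $c:=\beta'a\,\mu(\mathcal E)^{-1}$ has entries in $\mathfrak S$. Its determinant is a unit of $\mathfrak S$. With $y:=\tau(g)a\in H(\mathfrak S[1/p])$, we obtain
$$y^{-1}\,\tau\beta\,y=a^{-1}\tau\,\beta'a=(a^{-1}\tau c)\,\mu(\mathcal E),\qquad y(\varpi)(F^1\otimes K)=F_K.\tag{7}$$

**6.4. End of the proof.** Move the model by $y(0)\in H(B(k))$, and replace $y$ by $y\,y(0)^{-1}$. Now $y(0)=1$. By (7), in the new model we have
$$\Phi:=y^{-1}\tau\beta\,y=\tau_1\,\mu(\mathcal E),\qquad y(\varpi)(F^1\otimes K)=F_K,$$
where the matrix of $\tau_1$ is invertible over $\mathfrak S$.

Modulo $u$ we get $\Phi\equiv\tau t=\phi$. Since $\mathcal E(0)$ is $p$ times a unit, the new model satisfies (1). So it is admissible and adapted, and $\Phi$ is an $\mathcal E$-Frobenius which commutes with $T_s$.

Consider
$$\theta_T:=\prod_{i\ge1}\tau^i(\beta t^{-1}).$$
Its $i$-th factor is $1$ modulo $u^{p^i}$, and the denominators of the factors are bounded. Hence the product converges $u$-adically and on the open unit disc. Each factor is invertible at $\varpi$, because $\sigma^i(\mathcal E)(\varpi)\ne0$ for $i\ge1$. Therefore $\theta_T(\varpi)\in T(K)$.

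Since $T$ is commutative, $\tau\beta\,\theta_T=\theta_T\,\phi$. The uniqueness in Lemma 3.4 gives $\theta=y^{-1}\theta_T$. Thus $\theta(\varpi)\in H(K)$, and
$$\theta(\varpi)^{-1}(F^1\otimes K)=\theta_T(\varpi)^{-1}F_K=F_K .\qquad∎$$

## 7. Applications to abelian varieties

**7.1. Proof of Theorem 1.2.2.** Pass to the model given by 4.1 for part (a), or by 4.2 for part (b). For part (a), put $V:=W(k)$, $\theta:=1$ and $\mu_T:=\mu$.

Write $D=D^{\rm et}\times D^0$, with $D^{\rm et}$ étale and $D^0$ connected. By Lemma 2.5 (a) with $t=1$, every operator which commutes with $T_s$ respects the corresponding decomposition of $M[1/p]$. This applies to $\mu$ and, in part (b), to $\Phi$.

We lift each factor separately. For part (a) we use Lemma 3.2 with the filtration $F^1$. For part (b) we use Proposition 3.6. We get a lift $D_V=D_V^{\rm et}\times D_V^0$ and an isomorphism $\iota$ with the properties 3.6 (i) to (iii).

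Put $\mathcal G'_V:=\iota^{-1}\mathcal G_V\,\iota$. Property (i) gives (L1). Property (iii) gives (L2), since $\theta(\varpi)\in G(K)$. Property (ii) gives (L3), with the cocharacter $\iota^{-1}\mu\,\iota$. In part (a) we have $\mathcal G'_V=\mathcal G$. In both parts, the Hodge filtration of $D_V$, viewed in $M\otimes K$, is the weight $1$ space $F_K$ of $\mu_T$.

*Algebraization.* The cocharacter $\mu_T$ scales the non-degenerate form of (H3). It has the two weights $0$ and $1$, each with multiplicity $\dim A$. Hence $F_K$ is Lagrangian. By (D2), a multiple of the polarization lifts to a homomorphism from $D_V$ to its dual.

By (D3), we obtain a formal abelian scheme with a homomorphism to its dual which lifts a polarization. The pull-back of the Poincaré bundle along this homomorphism is ample on the special fibre. Grothendieck's existence theorem gives the abelian scheme $A_V$.

*Complex multiplication.* The algebra $\mathfrak b$ commutes with $\mu_T$, so it preserves $F_K$. By (D2) it lifts to $\mathrm{End}(D_V)\otimes\mathbb Q$. In particular $\mathfrak t$ lifts.

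An étale subalgebra $\mathfrak e\subset\mathfrak b$ of degree $2\dim A$ acts faithfully on the rational Tate module of $D_V$, which has the same dimension. That module is therefore free of rank one over $\mathfrak e$, and Galois acts on it through $\mathfrak e^\times$.

*Frobenius.* Every endomorphism of $D^{\rm et}$ lifts. On $D^0$ the element $\gamma$ is topologically nilpotent. So $\gamma^s\in p^N\mathrm{End}(D^0)$ for some $s$, with $N$ as in (D2). The endomorphism $p^{-N}\gamma^s$ preserves the Hodge filtration of $D^0_V$, so $\gamma^s$ lifts to $D^0_V$.

Thus $\gamma^s$ lifts to $D_V$. By (D3) and the existence theorem, it lifts to $A_V$. After extending $k$ by degree $s$, it is the Frobenius endomorphism. ∎

**7.2. Proof of Proposition 1.2.3.** Let $p$ be odd, and let $\alpha$ be a root of $x^2-x-p$. It is irrational, and both its conjugates are real with absolute value less than $2\sqrt p$. So a root $\omega$ of $x^2-\alpha x+p$ is a Weil $p$-number which generates a quartic CM field. By [Ta2], it is the Frobenius of an abelian surface over $\mathbb F_p$.

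After a finite extension and an isogeny, we get a principally polarized surface $A$. Let $\mathcal G$ be the group of symplectic similitudes of $M$. A splitting $M=F^1\oplus F^0$ into Lagrangians, with $F^1$ lifting the Hodge filtration, defines $\mu$. Hypotheses (H1) to (H3) hold; for (H1), use the tensor product of the form with its dual. The adjoint group has type $B_2$.

One conjugate $\alpha_1$ of $\alpha$ lies in $p\mathbb Z_p$, and the other is a $p$-adic unit. So the slopes of $A$ are $0,\frac12,\frac12,1$. The two conjugates of $\omega$ of valuation $\frac12$ are the roots $\omega_1$ and $p/\omega_1$ of the Eisenstein polynomial $x^2-\alpha_1x+p$.

For every $r\ge1$ we have $\omega_1^r\ne(p/\omega_1)^r$. Otherwise $\omega^{2r}=p^r$, which is impossible because some conjugate of $\omega$ is a $p$-adic unit. Hence $\omega_1^r$ generates a ramified quadratic extension of $\mathbb Q_p$.

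Now let $k$ be any finite field over which $A$ is defined, say of order $p^r$. Let $A'$ be any surface isogenous to $A$ over $k$, with $p$-divisible group $D'$ and Dieudonné module $M'$. Suppose that $A'$ has a lift to $W(k)$ whose Hodge filtration $F\subset M'$ is stable under $\gamma$.

The projector onto the slope $\frac12$ summand of $M'$ is a polynomial in $\gamma$, so it preserves $F$. Hence $F$ meets that summand in a direct summand, which has rank one by reduction modulo $p$. This gives an eigenvector of $\gamma$ over $B(k)$ with eigenvalue $\omega_1^r$ or $(p/\omega_1)^r$. Neither lies in $B(k)$, a contradiction. So the Frobenius endomorphism does not lift over $W(k)$.

Complex multiplication is impossible as well. If the lifted $p$-divisible group had it, then by [Ta1] its rational endomorphism algebra would contain an étale algebra of degree $4$. The four eigenvalues of $\gamma$ are distinct, so $\mathrm{End}(D')\otimes\mathbb Q$ has dimension at most $4$. It would therefore equal that étale algebra, and $\gamma$ would again preserve $F$. ∎
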